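\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{main}{Main Theorem}

\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\sgn}{sgn}
\def\BB{{\mathbf{B}}}
\def\BM{{\mathbf{M}}}
\def\BG{{\mathbf{G}}}
\def\BT{{\mathbf{T}}}
\def\bs{{\mathbf{s}}}
\def\br{{\mathbf{r}}}
\def\bu{{\mathbf{u}}}
\def\bc{{\mathbf{c}}}
\def\BZ{{\mathbb{Z}}}
\def\BR{{\mathbb{R}}}

\title{The dual braid monoid, by rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary and case-free proof of Bessis's theorem:
the dual braid monoid of a finite Coxeter system is a Garside monoid,
and its group of fractions is the Artin group. Both assertions are
obtained by permuting the letters of a Coxeter element cyclically until
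a given reflection becomes its first letter.
\end{abstract}

\maketitle

{\flushleft \bf Introduction}

The dual approach to a finite Coxeter group, developed by Bessis
\cite{dual} and by Brady--Watt \cite{bw1} after Birman--Ko--Lee
\cite{bkl}, rests on two facts. The divisors of a Coxeter element form
a lattice, and the dual braid relations hold in the Artin group. In
\cite{dual} (Facts 2.3.1 and 2.2.4), both are checked type by type, with
a computer for the exceptional groups. The purpose of this article is to
deduce each of them, in a page or two, from the first properties of root
systems.

Let $(W,S)$ be a finite Coxeter system of rank $n$, and let $T$ be the
set of conjugates of elements of $S$. The Artin group $\BB(W,S)$ has one
generator $\bs$ for each $s\in S$, subject to the classical braid
relations
$$\underbrace{\br\bs\br\cdots}_{m_{r,s}}=
\underbrace{\bs\br\bs\cdots}_{m_{r,s}},$$
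where $m_{r,s}$ is the order of $rs$. Let $l_T$ be the length function
on $W$ with respect to $T$. We write $u\prec w$, and say that $u$ divides
$w$, if $l_T(u)+l_T(u^{-1}w)=l_T(w)$. (Equality $u=w$ is allowed.)

A {\sf Coxeter element} is a product $c=s_1\cdots s_n$ of the elements of
$S$, in any order. Let $P_c$ be the poset of divisors of $c$. The
{\sf dual braid monoid} $\BM(P_c)$ has generators $[w]$, for $w\in P_c$,
and relations
$$[1]=1,\qquad [u][v]=[uv]\quad\text{whenever } u\prec uv\prec c.$$
The group with this presentation is denoted by $\BG(P_c)$. The
{\sf dual braid relations} are
$$[t][t']=[tt't][t],\qquad t,t'\in T,\quad t\neq t',\quad tt'\prec c.$$
The following statement gathers Theorems 2.1.4, 2.2.5, 2.3.2 and
Corollary 2.3.3 of \cite{dual}.

\begin{main}[Bessis]
Let $c$ be a Coxeter element of a finite Coxeter system $(W,S)$.
\begin{itemize}
\item[(1)] The poset $P_c$ is a lattice, and $\BM(P_c)$ is a Garside
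monoid with Garside element $[c]$.
\item[(2)] The monoid $\BM(P_c)$ is presented by the generators $[t]$,
$t\in T$, and the dual braid relations.
\item[(3)] The assignment $\bs\mapsto[s]$ extends to an isomorphism
$\BB(W,S)\simeq\BG(P_c)$. Its inverse identifies $\BM(P_c)$ with the
submonoid of $\BB(W,S)$ generated by a set $\BT$, which projects
bijectively onto $T$.
\item[(4)] Assume that $S=L\sqcup R$ and $c=s_Ls_R$, where $s_L$ and
$s_R$ are the products of the sets $L$ and $R$, each consisting of
commuting reflections. Then
$\BT=\{\bc^k\bs\bc^{-k}\mid k\in\BZ,\ s\in S\}$, where
$\bc=\bs_1\cdots\bs_n$.
\end{itemize}
\end{main}

Case-free proofs are known. For the lattice property, Brady--Watt
\cite{bw3} realize $P_c$ as a lattice of spherical simplicial complexes,
Reading \cite{shards} embeds it in the shard intersection order by means
of sortable elements, and Ingalls--Thomas \cite{it} treat Weyl groups
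through quiver representations; see \cite{gobet2} for a recent account.
For the isomorphism, Bessis's topological approach \cite{kpi1}, through
the Lyashko--Looijenga covering, requires the number of reduced
$T$-decompositions of $c$. It was made case-free by Chapuy--Douvropoulos
\cite[\S 6.3]{cd}.

None of these theories is needed here. We use a single operation,
{\em rotation}, which replaces $s_1s_2\cdots s_n$ by $s_2\cdots s_ns_1$.
Rotations can bring any reflection to the first position, and the
divisors of $s_1c$ lie in a standard parabolic subgroup. For the lattice
property, this reduces the problem to intersecting a simplicial cone
with a supporting hyperplane. For the isomorphism, we lift each
reflection to $\BB(W,S)$ by a formula that is compatible with rotation
and with standard parabolic subgroups. The dual braid relations are a
formal consequence of these two compatibilities.

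The article is organized as follows. The first section contains the
preliminaries and the rotation lemma. The lattice property is proved in
the second section, and the lifts are constructed in the third; these two
sections are independent of each other. The fourth section assembles the
Main Theorem. An appendix contains the standard passage from a lattice to
a Garside monoid. Only textbook results are quoted without proof.

\medskip

{\flushleft \bf Note.}
Several ingredients are known, and are reproved so that the argument can
be checked as a whole. The lemmas of \ref{length} are due to Carter
\cite{carter} and Brady--Watt \cite{bw2}. Rotation goes back to Steinberg
\cite{steinberg}, and induction on rotations and rank is a basic method
in Reading's theory of sortable elements \cite{sortable}. The statement
of Proposition \ref{canonical} is known (see \cite[Proposition 2.6]{djv},
and \cite{wegener} for arbitrary Coxeter groups). The form $\omega_c$ and
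its elementary properties come from Reading--Speyer \cite{rs}. Lifts of
reduced words with signs, or Mikado braids, have been used to describe
the image of the dual monoid in the Artin group by Digne--Gobet
\cite{dg}, Gobet \cite{gobet1} and Defant--Williams \cite{dw}; here such
a formula serves to construct the morphism. The arguments of
\ref{hurwitz} and \ref{dihedral} are adapted from \cite{dual}. What we
believe to be new is the deduction of the lattice property in Section
\ref{seclattice} and the proof of the dual braid relations in Section
\ref{seclift}.

\section{Reflection length and rotation}

\subsection{Root systems}
\label{roots}

Let $V$ be the geometric representation of $(W,S)$, with invariant scalar
product $(\cdot,\cdot)$. Let $\Phi\supset\Phi^+$ be the sets of roots and
of positive roots, and let $(\alpha_s)_{s\in S}$ be the basis of simple
roots. We normalize all roots by $(\alpha,\alpha)=2$, so that the
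reflection with root $\alpha$ is $s_\alpha(x)=x-(x,\alpha)\alpha$. A
vector is {\sf regular} if it is orthogonal to no root. We set
$C:=\{x\mid \forall s\in S,\ (x,\alpha_s)>0\}$. For $I\subset S$, let
$V_I$ be the span of $(\alpha_s)_{s\in I}$ and let $W_I$ be the subgroup
generated by $I$.

We use the following facts; see \cite[Ch.~1]{humphreys} and, for the last
one, \cite[Ch.~IV, \S 1.5]{bourbaki}.
\begin{itemize}
\item[(a)] Each $s\in S$ permutes $\Phi^+-\{\alpha_s\}$. For distinct
$r,s\in S$, we have $(\alpha_r,\alpha_s)\leq0$.
\item[(b)] The $S$-length of $ws$ is one more than that of $w$ if
$w\alpha_s\in\Phi^+$, and one less otherwise. If $r_1\cdots r_k$ is a
reduced $S$-word for $w$, the roots $r_1\cdots r_{i-1}\alpha_{r_i}$ are
the positive roots that $w^{-1}$ makes negative.
\item[(c)] For each regular $y$, there is a unique $u\in W$ with
$uy\in C$.
\item[(d)] For any subspace $U\subset V$, the set $\Phi\cap U$ is a root
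system. Its simple system $\Pi(U)$ is the unique linearly independent
subset of $\Phi^+\cap U$ of which all elements of $\Phi^+\cap U$ are
non-negative combinations. The reflections with roots in $\Pi(U)$ are the
generators of a Coxeter system, whose reflections are those with roots in
$\Phi\cap U$. In particular, a reflection with root in $V_I$ lies in
$W_I$, and has a reduced $S$-word with letters in $I$.
\item[(e)] (Matsumoto) If $r_1\cdots r_k$ is a reduced $S$-word for $u$,
the element $\bu:=\br_1\cdots\br_k$ of $\BB(W,S)$ depends only on $u$.
\end{itemize}

\subsection{The reflection length}
\label{length}

A {\sf reduced $T$-decomposition} of $w$ is a sequence of $l_T(w)$
reflections with product $w$. The move
\begin{equation}
\label{move}
(\dots,t,t',\dots)\longleftrightarrow(\dots,tt't,t,\dots)
\end{equation}
preserves the set of these decompositions. It follows that the product
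of any subsequence of a reduced $T$-decomposition of $w$ divides $w$. In
particular, left and right divisors coincide. Note also that
$u\prec v\prec w$ implies $u^{-1}v\prec u^{-1}w$.

For $w\in W$, let $K_w:=\ker(w-1)$ and $\Mov(w):=(w-1)V=K_w^\perp$.

\begin{lemma}[Carter]
\label{carter}
Let $w\in W$.
\begin{itemize}
\item[(i)] We have $l_T(w)=\dim\Mov(w)$, and the roots of any reduced
$T$-decomposition of $w$ form a basis of $\Mov(w)$. In particular,
$u\prec w$ implies $\Mov(u)\subset\Mov(w)$.
\item[(ii)] For $\alpha\in\Phi$, we have
$s_\alpha\prec w\Leftrightarrow\alpha\in\Mov(w)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $w$ is a product of reflections, their roots span a space containing
$\Mov(w)$. Hence $\dim\Mov(w)\leq l_T(w)$.

Let $\alpha=x-wx$ be a root in $\Mov(w)$. From $(wx,wx)=(x,x)$ we get
$(x,\alpha)=1$, so $s_\alpha x=wx$. Thus $s_\alpha w$ fixes $K_w$ and the
vector $x\notin K_w$, and $\dim\Mov(s_\alpha w)<\dim\Mov(w)$.

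If $w\neq1$, such a root exists: by (c), the subspace $K_w$ is covered by
the reflecting hyperplanes, so it lies in one of them. By induction,
$l_T(w)\leq\dim\Mov(w)$. This gives (i), and (ii) follows from (i) and
the previous paragraph.
\end{proof}

Let $c=s_1\cdots s_n$ be a Coxeter element. If $cx=x$, then
$s_1x-x=s_2\cdots s_nx-x$ lies in
$\BR\alpha_{s_1}\cap V_{S-\{s_1\}}=0$. Repeating the argument, we find
that every $s_i$ fixes $x$, so $x=0$. Therefore
$$K_c=0,\qquad l_T(c)=n,\qquad T\subset P_c,\qquad
\Mov(s_1c)=V_{S-\{s_1\}}.$$

\begin{lemma}[Brady--Watt]
\label{order}
Let $u,v\in P_c$. If $\Mov(u)\subset\Mov(v)$, then $u\prec v$.
\end{lemma}

\begin{proof}
For $w\in P_c$, set $w':=w^{-1}c$. On $K_{w'}$, which has dimension
$l_T(w)$, the injective map $c-1$ agrees with $w-1$. Hence
$K_{w'}=(c-1)^{-1}\Mov(w)$. The hypothesis thus gives
$K_{u'}\subset K_{v'}$, as well as $K_v\subset K_u$. So
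$u^{-1}v=u'v'^{-1}$ fixes both $K_v$ and $K_{u'}$. The intersection of
these two spaces lies in $K_u\cap K_{u'}\subset K_c=0$. By Lemma
\ref{carter}, $l_T(u^{-1}v)\leq l_T(v)-l_T(u)$.
\end{proof}

\subsection{Rotation}

From now on, a Coxeter element $c=s_1\cdots s_n$ is always given with an
ordering of $S$. We say that $s:=s_1$ and $\alpha_s$ are {\sf initial}.

\begin{defi}
To {\sf rotate} is to replace $c$ by $scs=s_2\cdots s_ns_1$, with this
ordering, and simultaneously every $w\in W$ by $sws$ and every $x\in V$
by $sx$.
\end{defi}

Rotation is a poset isomorphism $P_c\rightarrow P_{scs}$. Extend the
notation $s_i$ by $s_{i+n}=s_i$, and set $g_k:=s_k\cdots s_2s_1$. After
$k$ rotations, $x$ has become $g_kx$ and the initial reflection is
$s_{k+1}$.

\begin{lemma}
\label{rotation}
For every $\beta\in\Phi^+$, there is $k\geq0$ such that
$g_k\beta=\alpha_{s_{k+1}}$. In other words, every positive root, and
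every reflection, becomes initial after a suitable number of rotations.
\end{lemma}

\begin{proof}
Otherwise, by (a), all the roots $g_k\beta$ are positive. In particular,
so are the roots $g_{nj}\beta=c^{-j}\beta$. Their sum over a period is
then a non-zero vector fixed by $c$, a contradiction.
\end{proof}

\section{The lattice property}
\label{seclattice}

\subsection{Simple systems of divisors}

\begin{lemma}
\label{face}
For any subspace $U\subset V$ and any $I\subset S$, we have
$\Pi(U\cap V_I)=\Pi(U)\cap V_I$.
\end{lemma}

\begin{proof}
A positive root in $U\cap V_I$ is a non-negative combination of elements
of $\Pi(U)$. These have non-negative coordinates in the basis
$(\alpha_s)_{s\in S}$, so only those lying in $V_I$ can occur. We
conclude by the uniqueness in (d).
\end{proof}

For $w\in W$, set $\Pi_w:=\Pi(\Mov(w))$. Since $\Mov(w)$ is spanned by
roots, $\Pi_w$ is a basis of it, with $l_T(w)$ elements.

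\begin{prop}
\label{canonical}
Every $w\in P_c$ is the product, in some order, of the reflections with
roots in $\Pi_w$.
\end{prop}

\begin{proof}
We use induction on $l_T(w)$, for all $c$ at once. Assume $w\neq1$, and
let $s$ be initial.

If $\alpha_s\notin\Mov(w)$, then $s$ maps $\Phi^+\cap\Mov(w)$ onto
$\Phi^+\cap\Mov(sws)$, by (a). So $\Pi_{sws}=s\Pi_w$, and we may rotate
without changing the problem. Since $\Mov(w)$ contains a positive root,
Lemma \ref{rotation} shows that repeating this step leads to the case
$\alpha_s\in\Mov(w)$.

In that case $s\prec w\prec c$, so $sw\prec sc$. With $I:=S-\{s\}$, we
get $\Mov(sw)\subset\Mov(w)\cap V_I$. This is an equality, since both
sides have dimension $l_T(w)-1$. Lemma \ref{face}, applied to $I$ and to
$\{s\}$, gives $\Pi_{sw}=\Pi_w\cap V_I$ and $\alpha_s\in\Pi_w$. By
counting, $\Pi_w=\{\alpha_s\}\sqcup\Pi_{sw}$. Now write $w=s\cdot sw$ and
apply the induction hypothesis to $sw$.
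\end{proof}

\subsection{Greatest common divisors}

\begin{lemma}
\label{meet}
Let $s$ be initial in $c$. Every $v\in P_c$ has a greatest common divisor
with $sc$.
\end{lemma}

\begin{proof}
Let $I:=S-\{s\}$, so that $\Mov(sc)=V_I$. Write $v$ as in Proposition
\ref{canonical}; this is a reduced $T$-decomposition. Delete the factors
whose roots are not in $V_I$, and let $v_I$ be the remaining product.
Then $v_I\prec v$, and $\Mov(v_I)$ is spanned by $\Pi_v\cap V_I$. By
Lemma \ref{order}, $v_I\prec sc$.

Let $x$ divide both $v$ and $sc$. The space $\Mov(x)$ is spanned by roots
lying in $\Mov(v)\cap V_I$. By Lemma \ref{face}, these roots lie in
$\Mov(v_I)$. By Lemma \ref{order}, $x\prec v_I$.
\end{proof}

\begin{theo}
\label{lattice}
The poset $P_c$ is a lattice.
\end{theo}

\begin{proof}
As $P_c$ is finite and has a greatest element, it suffices to show that
any $u,v\in P_c$ have a greatest common divisor. We use induction on the
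rank. The case $u=c$ is trivial. Otherwise, $u\prec tc$ for some
$t\in T$: take the first term of a reduced $T$-decomposition of
$cu^{-1}$. After rotating, we may assume that $t$ is the initial
reflection $s$.

With the notation of Lemma \ref{meet}, the common divisors of $u$ and $v$
are those of $u$ and $v_I$, and both of these elements divide $sc$. The
reduced $T$-decompositions of $sc$ involve only reflections of $W_I$. So
the divisors of $sc$ form the poset $P_{sc}$ of the Coxeter system
$(W_I,I)$, which has rank $n-1$. The induction hypothesis applies.
\end{proof}

\section{Lifting reflections to the Artin group}
\label{seclift}

In this section, $s$ is the initial reflection of $c$, and we set
$$\alpha:=\alpha_s,\qquad I:=S-\{s\},\qquad c':=scs.$$

\subsection{A skew-symmetric form}

Let $\omega_c$ be the skew-symmetric bilinear form on $V$ such that
$$\omega_c(\alpha_{s_i},\alpha_{s_j})=-(\alpha_{s_i},\alpha_{s_j})
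\qquad\text{for } i<j.$$

\begin{lemma}
\label{form}
\begin{itemize}
\item[(i)] The forms $\omega_c$ and $\omega_{c'}$ agree on $V_I$.
\item[(ii)] For all $x,y\in V$, we have
$\omega_{c'}(sx,sy)=\omega_c(x,y)$.
\item[(iii)] If $\beta\in\Phi^+-\{\alpha\}$, then
$\omega_c(\alpha,\beta)\geq0$, and equality implies $(\alpha,\beta)=0$.
\item[(iv)] If $\beta,\gamma\in\Phi$ are neither proportional nor
orthogonal, then $\omega_c(\gamma,\beta)\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) is clear. For $x\in V_I$, we have
$\omega_c(\alpha,x)=-(\alpha,x)$ and $\omega_{c'}(\alpha,x)=(\alpha,x)$.
Hence, for $x,y\in V_I$,
\begin{align*}
\omega_{c'}(s\alpha,sx)&=-\omega_{c'}(\alpha,x)=\omega_c(\alpha,x),\\
\omega_{c'}(sx,sy)&=\omega_c(x,y)-(x,\alpha)(\alpha,y)
+(y,\alpha)(\alpha,x)=\omega_c(x,y).
\end{align*}
This proves (ii).

For (iii), write $\beta=a\alpha+x$ with $a\geq0$ and $x\in V_I$. By (a),
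$\omega_c(\alpha,\beta)=-(\alpha,x)\geq0$. In case of equality, the
positive root $s\beta$ equals $-a\alpha+x$. So $a=0$ and
$(\alpha,\beta)=0$.

The assertion (iv) is unaffected by changing the signs of the roots and,
by (ii), by rotating. Lemma \ref{rotation} reduces it to the case
$\gamma=\alpha$, $\beta\in\Phi^+$, which is covered by (iii).
\end{proof}

\subsection{The lifts}

For a regular vector $y$, let $u\in W$ be the element such that
$uy\in C$, and set $b(y):=\bu\in\BB(W,S)$, as in (e). Let $r\in S$. The
element attached to $ry$ is $ur$, and $u\alpha_r$ is positive if and only
if $(y,\alpha_r)=(uy,u\alpha_r)>0$. By (b),
\begin{equation}
\label{step}
b(ry)=b(y)\,\br^{\,\sgn(y,\alpha_r)}.
\end{equation}

Let $\beta\in\Phi^+$. We say that a regular vector $y$ is {\sf adapted}
to $(c,\beta)$ if $(y,\beta)>0$ and if $(y,\gamma)$ has the sign of
$\omega_c(\gamma,\beta)$ for every root $\gamma$ such that
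$\omega_c(\gamma,\beta)\neq0$. Such vectors exist. Indeed, define $y_0$
by $(y_0,x)=\omega_c(x,\beta)$ for all $x\in V$, and choose $z\in C$.
Then $(y_0,\beta)=0$, and
\begin{equation}
\label{adapted}
y=y_0+\varepsilon z
\end{equation}
is adapted for all sufficiently small $\varepsilon>0$.

\begin{defi}
Let $t\in T$, with positive root $\beta$. The {\sf lift} of $t$ is
$$\lambda_c(t):=b(y)^{-1}b(ty)\in\BB(W,S),$$
where $y$ is adapted to $(c,\beta)$.
\end{defi}

The next lemma shows that the choice of $y$ is irrelevant.

\begin{lemma}
\label{formula}
Let $r_1\cdots r_k$ be a reduced $S$-word for $t$, and set
$\gamma_i:=r_1\cdots r_{i-1}\alpha_{r_i}$. Then
$$\lambda_c(t)=\br_1^{e_1}\cdots\br_k^{e_k},\qquad\text{where}\quad
e_i=\begin{cases}
1&\text{if }\gamma_i=\beta,\\
\sgn\omega_c(\gamma_i,\beta)&\text{otherwise.}
\end{cases}$$
\end{lemma}

\begin{proof}
We have $ty=r_k\cdots r_1y$. Applying \eqref{step} $k$ times gives the
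formula with exponents
$\sgn(r_{i-1}\cdots r_1y,\alpha_{r_i})=\sgn(y,\gamma_i)$. By (b),
$\gamma_i$ is positive and $t\gamma_i$ is negative, so $\gamma_i$ is not
orthogonal to $\beta$. By Lemma \ref{form} (iv), either $\gamma_i=\beta$
or $\omega_c(\gamma_i,\beta)\neq0$. In both cases
$\sgn(y,\gamma_i)=e_i$, because $y$ is adapted.
\end{proof}

In particular, $\lambda_c(t)$ projects to $t$ in $W$.

{\flushleft \bf Example.}
In type $A_2$, with $c=s_1s_2$ and $t=s_1s_2s_1$, the roots $\gamma_i$
are $\alpha_{s_1}$, $\beta$, $\alpha_{s_2}$, and
$\lambda_c(t)=\bs_1\bs_2\bs_1^{-1}$.

\begin{prop}
\label{rules}
\begin{itemize}
\item[(i)] For all $r\in S$, we have $\lambda_c(r)=\br$.
\item[(ii)] If the root of $t\in T$ lies in $V_I$, then
$\lambda_{c'}(t)=\lambda_c(t)$.
\item[(iii)] For all $t\in T$, we have
$\lambda_{c'}(sts)=\bs^{-1}\lambda_c(t)\bs$.
\end{itemize}
\end{prop}

\begin{proof}
(i) is the case $k=1$ of Lemma \ref{formula}. For (ii), take a reduced
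word with letters in $I$. Then $\beta$ and the $\gamma_i$ lie in $V_I$,
where $\omega_c$ and $\omega_{c'}$ agree.

If $t=s$, then (iii) follows from (i). Assume $t\neq s$, so that $s\beta$
is the positive root of $sts$, and take $y$ as in \eqref{adapted}. Since
$ty_0=y_0$, we have
$$(y,\alpha)=\omega_c(\alpha,\beta)+\varepsilon(z,\alpha),\qquad
(ty,\alpha)=\omega_c(\alpha,\beta)+\varepsilon(z,t\alpha).$$
Both numbers are positive for small $\varepsilon$: by Lemma \ref{form}
(iii), either $\omega_c(\alpha,\beta)>0$, or $\omega_c(\alpha,\beta)=0$
and $t\alpha=\alpha$. By Lemma \ref{form} (ii), the vector $sy$ is
adapted to $(c',s\beta)$. Using \eqref{step} twice, we obtain
$$\lambda_{c'}(sts)=b(sy)^{-1}b(sty)=\bs^{-1}b(y)^{-1}b(ty)\,\bs
=\bs^{-1}\lambda_c(t)\bs.$$
\end{proof}

\subsection{The lifts satisfy the dual braid relations}

\begin{theo}
\label{relations}
Let $t,t'$ be distinct reflections such that $tt'\prec c$. Then
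$$\lambda_c(t)\lambda_c(t')=\lambda_c(tt't)\lambda_c(t).$$
\end{theo}

\begin{proof}
By Proposition \ref{rules} (iii), rotating conjugates all the lifts by
one and the same element. So, by Lemma \ref{rotation}, we may assume that
$t$ is the initial reflection $s$. Then $t'\prec sc$, and the root of
$t'$ lies in $V_I$. Parts (ii) and (iii) of Proposition \ref{rules} give
$$\lambda_c(t')=\lambda_{c'}(t')=\bs^{-1}\lambda_c(st's)\bs.$$
Since $\bs=\lambda_c(s)$, this is the required relation.
\end{proof}

\section{The dual braid monoid}

\subsection{The dual presentation}
\label{hurwitz}

\begin{prop}
\label{transitive}
Any two reduced $T$-decompositions of an element $w\in P_c$ are connected
by the moves \eqref{move}.
\end{prop}

\begin{proof}
We use induction on $l_T(w)$, for all finite Coxeter systems at once. By
Proposition \ref{canonical}, $w$ is a Coxeter element of the Coxeter
system attached to $\Pi_w$ in (d). By Lemma \ref{carter}, its reduced
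$T$-decompositions involve only reflections of that system. So we may
assume that $w=c\neq1$.

A sequence of $n-1$ moves turns $(t_1,\dots,t_n)$ into
$(t_1t_2t_1,\dots,t_1t_nt_1,t_1)$. Applied $k$ times to
$(s_1,\dots,s_n)$, this operation yields
$$(g_k^{-1}s_{k+1}g_k,\ \dots,\ g_k^{-1}s_{k+n}g_k).$$
By Lemma \ref{rotation}, $(s_1,\dots,s_n)$ is therefore connected to a
decomposition starting with any prescribed $t\in T$. Any two
decompositions starting with $t$ are connected, by the induction
hypothesis applied to $tc$.
\end{proof}

\begin{coro}
\label{presentation}
The monoid $\BM(P_c)$ is presented by the generators $[t]$, $t\in T$, and
the dual braid relations. The group $\BG(P_c)$ is generated by the $[s]$,
$s\in S$.
\end{coro}

\begin{proof}
For $w\in P_c$, we have $[w]=[t_1]\cdots[t_k]$ for each reduced
$T$-decomposition $(t_1,\dots,t_k)$ of $w$, and these identities imply
the defining relations of $\BM(P_c)$. So $\BM(P_c)$ is presented by the
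generators $[t]$ and the relations equating any two reduced
$T$-decompositions of the same $w\in P_c$. A move \eqref{move} in such a
decomposition is a dual braid relation. The first assertion now follows
from Proposition \ref{transitive}.

A move does not change the subgroup of $\BG(P_c)$ generated by the terms
of a decomposition of $c$, and every $t\in T$ occurs in such a
decomposition. This gives the second assertion.
\end{proof}

\subsection{The isomorphism with the Artin group}
\label{dihedral}

\begin{lemma}
\label{classical}
The elements $[s]$, $s\in S$, satisfy the classical braid relations in
$\BG(P_c)$.
\end{lemma}

\begin{proof}
Let $r,r'\in S$, with $r$ before $r'$ in $c$, so that $rr'\prec c$. Let
$m:=m_{r,r'}$. The reflections $t_i:=r(rr')^{i-1}$ satisfy $t_1=r$,
$t_2=r'$, $t_{i+m}=t_i$ and $t_it_{i+1}=rr'$. Hence $\delta:=[r][r']$
equals $[t_i][t_{i+1}]$ for all $i$, and $[t_i]\delta=\delta[t_{i+2}]$.

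If $m=2k+1$, we get $[r']\delta^k=\delta^k[r]$, which is the braid
relation. If $m=2k$, we get $[r]\delta^k=\delta^k[r]$, which becomes the
braid relation after cancelling $[r]$ on the left.
\end{proof}

\begin{theo}
\label{iso}
The assignments $\bs\mapsto[s]$ and $[t]\mapsto\lambda_c(t)$ extend to
mutually inverse isomorphisms between $\BB(W,S)$ and $\BG(P_c)$.
\end{theo}

\begin{proof}
The first extends to a morphism $\varphi$, by Lemma \ref{classical}, and
$\varphi$ is surjective, by Corollary \ref{presentation}. The second
extends to a morphism $\lambda$, by Corollary \ref{presentation} and
Theorem \ref{relations}. By Proposition \ref{rules} (i), $\lambda\varphi$
is the identity.
\end{proof}

\subsection{Proof of the Main Theorem}

Assertion (1) follows from Theorem \ref{lattice} and Proposition
\ref{garside} of the appendix. Assertion (2) is in Corollary
\ref{presentation}. Assertion (3), with $\BT:=\lambda_c(T)$, follows from
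Theorem \ref{iso} and the embedding stated in Proposition \ref{garside}.

It remains to prove (4). Let $t\in T$. Since
$c=(ct)\,t=(ctc^{-1})(ct)$, we have
$$[ctc^{-1}][c]=[ctc^{-1}][ct][t]=[c][t].$$
As $\lambda([c])=\bc$, this gives
$\lambda_c(c^ksc^{-k})=\bc^k\bs\bc^{-k}$ for all $s\in S$ and $k\in\BZ$.
By Lemma \ref{rotation}, every reflection is conjugate, under a power of
$c$, to $s_1\cdots s_{i-1}s_is_{i-1}\cdots s_1$ for some $i\leq n$. When
$c=s_Ls_R$, this element is $s_i$ if $s_i\in L$, and $cs_ic^{-1}$ if
$s_i\in R$. So every reflection has the form $c^ksc^{-k}$, and (4)
follows. \qed

\appendix

\section{From lattices to Garside monoids}

This appendix contains nothing new. The criterion is a special case of
the results of Bessis--Digne--Michel \cite{bdm}, and the method is
Garside's \cite{garside}.

\subsection{The criterion}

Following Dehornoy--Paris \cite{dp}, in the version used in \cite{dual},
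a monoid is a {\sf Garside monoid} if it is atomic and cancellative, if
left and right divisibility are lattice orders, and if it contains a
{\sf Garside element}. This is an element whose left and right divisors
coincide and form a finite generating set. Atomic means that, for each
element, the decompositions into non-trivial factors have bounded length.

\begin{prop}
\label{garside}
If $P_c$ is a lattice, then $M:=\BM(P_c)$ is a Garside monoid with
Garside element $[c]$, and $M\rightarrow\BG(P_c)$ is injective.
\end{prop}

\subsection{The proof}

The monoid $M$ is graded by $\deg[w]:=l_T(w)$, and only $1$ has degree
$0$. So $M$ is atomic, and each element has finitely many divisors.

\begin{lemma}
\label{H}
Let $a,b\in P_c$ and $x,y\in M$ be such that $[a]x=[b]y$. Then there is
$z\in M$ such that $x=[a^{-1}e]z$ and $y=[b^{-1}e]z$, where $e=a\vee b$.
\end{lemma}

\begin{proof}
Write $(a,x)\sim(b,y)$ if the conclusion holds for some common upper
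bound $e\in P_c$ of $a$ and $b$. It then holds for $a\vee b$, after
replacing $z$ by $[(a\vee b)^{-1}e]z$. We use induction on
$d:=\deg([a]x)$. The cases $a=1$ and $b=1$ are trivial.

To a non-empty word in $P_c-\{1\}$, attach the pair consisting of its
first letter and of the element represented by the other letters. Two
words that differ by one relation $[u][v]=[uv]$ give pairs related by
$\sim$. So it suffices to prove that $\sim$ is transitive on such pairs,
in degree $d$.

Assume that $(a,x)\sim(b,y)$ by means of $e,z$, and that
$(a',x')\sim(b,y)$ by means of $e',z'$. Then
$y=[b^{-1}e]z=[b^{-1}e']z'$ has degree less than $d$. The element
$f:=b^{-1}e\vee b^{-1}e'$ divides $b^{-1}c$, so $g:=bf$ is a common upper
bound of $e$ and $e'$ in $P_c$. The induction hypothesis provides $z''$
with $z=[e^{-1}g]z''$ and $z'=[e'^{-1}g]z''$. Hence $x=[a^{-1}g]z''$ and
$x'=[a'^{-1}g]z''$, that is, $(a,x)\sim(a',x')$.
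\end{proof}

\begin{proof}[Proof of Proposition \ref{garside}]
Taking $a=b$ in Lemma \ref{H} shows that $M$ is left cancellative. The
lemma also shows that $[a\vee b]$ is a right lcm of $[a]$ and $[b]$.

We claim that if $x$ and $y$ are products of $p$ and $q$ generators
$[w]$, they have a right lcm $xy'=yx'$, where $x'$ and $y'$ are products
of $p$ and $q$ generators. This is clear if $p,q\leq1$. Otherwise, by
symmetry, we may assume $q\geq2$ and split $y$ as $y_1y_2$, with shorter
factors. By induction on $p+q$, there are right lcm's $xy_1'=y_1x_1$ of
$x,y_1$ and $x_1y_2'=y_2x'$ of $x_1,y_2$. By left cancellativity,
$xy_1'y_2'=yx'$ is a right lcm of $x$ and $y$. This proves the claim. The
right lcm of the finitely many common left divisors of two elements is
their left gcd. So left divisibility is a lattice order.

Inversion in $W$ identifies the posets $P_c$ and $P_{c^{-1}}$, and
induces an anti-isomorphism from $M$ to $\BM(P_{c^{-1}})$. The same
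conclusions therefore hold on the other side.

If $xy=[c]$, write $x$ and $y$ as words in the $[t]$, $t\in T$. Their
concatenation has $n$ letters and product $c$, so it is a reduced
$T$-decomposition of $c$. Hence $x$ and $y$ are of the form $[w]$, with
$w\in P_c$. Conversely, each $[w]$ divides $[c]$ on both sides. Thus
$[c]$ is a Garside element. Finally, a cancellative monoid in which any
two elements have a common right multiple embeds in its group of
fractions (Ore's theorem), and here this group is $\BG(P_c)$.
\end{proof}

\end{document}
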